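\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Gm}{\Gamma}
\newcommand{\enp}{\hfill$\blacksquare$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\pagestyle{plain}
\title{The classical Muhly--Renault--Williams theorem and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract} Landsman proved that if two s-connected and s-simply connected Lie groupoids $G$ and $H$ are Morita equivalent, then so are the Poisson manifolds $A^*(G)$ and $A^*(H)$. We replace this implication by an equivalence. Let $G$ be tight, a condition on isotropy groups that is met by all proper groupoids and all foliation groupoids, and let $H$ be unrestricted. Then $A^*(G)$ and $A^*(H)$ are Morita equivalent if and only if, up to Morita equivalence, $H$ arises from $G$ by one fiberwise Fourier transform. Hence Landsman's theorem has an exact converse for tight groupoids. Moreover, for tight $G$ the classical Morita equivalence of $A^*(G)$ and $A^*(H)$ implies the strong Morita equivalence of $C^*(G)$ and $C^*(H)$. Without tightness the classification is false, even if one allows any number of Fourier transforms.

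\section{Introduction}

A Lie groupoid $G$ has a convolution algebra $C^*(G)$ \cite{Con} and a Poisson manifold $A^*(G)$, the dual of its Lie algebroid \cite{CDW}. Both constructions respect Morita equivalence. For the first, this is the theorem of Muhly--Renault--Williams \cite{MRW}. For the second, with Xu's notion of Morita equivalence \cite{Xu2} and for s-connected and s-simply connected groupoids, it is due to Landsman \cite{L1}, who extended it to a functoriality theorem in \cite{L2}. Later work has shown that the cotangent groupoid $T^*G$ depends only on the stack of $G$ \cite{dHO}, of which it presents the shifted cotangent bundle \cite{CS}.

All these results go from groupoids to Poisson manifolds. In the other direction, Xu's examples \cite{Xu2} show that a fundamental groupoid is determined up to Morita equivalence, among fundamental groupoids, by its Poisson manifold, and likewise for unit groupoids. The self-equivalences of these Poisson manifolds were computed by Bursztyn and Weinstein \cite{BW}, and those of $\g^*$, for $\g$ compact semisimple, by Bursztyn and Fernandes \cite{BF}. We know of no general converse to Landsman's theorem. The difficulty is that a Morita equivalence of Poisson manifolds need not respect either the zero section of $A^*(G)$ or its fibers.

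Indeed, the literal converse is false. A vector space $E$, seen as a unit groupoid, and its dual $E^*$, seen as a Lie group, both define the Poisson manifold $E$ with zero bracket. Their $C^*$-algebras are identified by the Fourier transform, and the example can be made equivariant under an arbitrary Lie groupoid.

We prove that nothing else can happen, provided that one of the two groupoids satisfies a pointwise condition that we call tightness. This determines all s-connected and s-simply connected Lie groupoids whose Poisson manifold is Morita equivalent to that of a given tight one. It also shows that, for such groupoids, the conclusion of Landsman's theorem already implies that of the Muhly--Renault--Williams theorem. Finally, we exhibit uncountably many groupoids, tight away from a hypersurface, that share one Poisson manifold but are not related by Morita equivalences and Fourier transforms.

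\section{The converse theorem}
\subsection{Statement of definitions and theorem}

Manifolds are Hausdorff, second countable, and of constant dimension. For actions, bibundles, and Morita equivalence we follow \cite{L1}. We write $G\sim H$ for Morita equivalence, and similarly for Poisson manifolds.

For $x\in G_0$, let $G_x$ be the isotropy group, with identity component $G_x^\circ$ and Lie algebra $\g_x$. Let $\nu_x$ be the normal space to the orbit of $x$, which is a representation of $G_x$. This representation is a Morita invariant, and so is the number
\[
\delta(G)=2\dim G_0-\dim G_1=\dim\nu_x-\dim\g_x .
\]
A vector group is a Lie group isomorphic to some $\R^n$.

\begin{definition}
Let a Lie groupoid $K$ act linearly on a vector bundle $E\to K_0$.
\begin{enumerate}
\item The action groupoid $K\ltimes E$ has base $E$ and arrows $(k,e):e\to ke$, where $e\in E_{s(k)}$.
\item The semidirect product $E^*\rtimes K$ has base $K_0$ and arrows $(k,u)$, where $u\in E^*_{s(k)}$, with product $(k,u)(k',u')=(kk',k'^{-1}u+u')$.
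\item A Lie groupoid $H$ is a Fourier transform of a Lie groupoid $G$ when $G\sim K\ltimes E$ and $H\sim E^*\rtimes K$ for some $K$ and $E$.
\end{enumerate}
\end{definition}

In that case
\begin{equation}\label{rank}
\delta(G)-\delta(H)=2\,\mathrm{rank}(E),
\end{equation}
and the Fourier transforms with $E=0$ are just the Morita equivalences.

\begin{definition}
A representation $\nu$ of a Lie group $C$ is tight when every closed connected abelian normal subgroup of $C^\circ$ whose Lie algebra $\fa$ satisfies $\fa\cdot(\fa\cdot\nu)=0$ is compact. A Lie groupoid $G$ is tight at $x$ when the representation $\nu_x$ of $G_x$ is tight. It is tight when this holds for all $x\in G_0$.
\end{definition}

One may replace $\nu$ by its dual here. The condition holds whenever $G_x^\circ$ has compact radical. This covers proper groupoids, foliation groupoids, and groupoids with semisimple isotropy. It also holds whenever no nonzero element of $\g_x$ acts nilpotently on $\nu_x$. An example is any groupoid integrating the vector fields tangent to a hypersurface or to a normal crossing divisor.

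\begin{theorem}\label{main}
Let $G$ and $H$ be s-connected and s-simply connected Lie groupoids, and let $G$ be tight. The Poisson manifolds $A^*(G)$ and $A^*(H)$ are Morita equivalent if and only if $H$ is a Fourier transform of $G$.
\end{theorem}

The ``if'' part does not use tightness, and for $E=0$ it is Landsman's theorem. We will prove a version without connectivity assumptions. Let $\theta_G$ be the canonical 1-form on the cotangent groupoid $T^*G\rightrightarrows A^*(G)$, and put $\om_G=d\theta_G$.

\begin{definition}
A symplectic equivalence between $T^*G$ and $T^*H$ is an equivalence bibundle $S$, with base maps $J_L:S\to A^*(G)$ and $J_R:S\to A^*(H)$, together with a symplectic form $\om_S$ whose pullback under $(\gamma,z,\gamma')\mapsto\gamma z\gamma'$ is $\om_G+\om_S+\om_H$.
\end{definition}

Sign conventions play no role, since multiplication by $-1$ is an automorphism of $T^*G$ that reverses $\om_G$. Symplectic equivalences can be inverted and composed \cite{Xu1}.

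\begin{theorem}\label{cot}
Let $G$ and $H$ be Lie groupoids, and let $G$ be tight. There is a symplectic equivalence between $T^*G$ and $T^*H$ if and only if $H$ is a Fourier transform of $G$.
\end{theorem}

By a theorem of Xu \cite{Xu2}, two integrable Poisson manifolds are Morita equivalent iff their s-connected and s-simply connected symplectic groupoids are symplectically equivalent. The s-fibers of $T^*G$ are affine bundles over those of $G$. Hence Theorem \ref{cot} implies Theorem \ref{main}.

The ``if'' part is proved in section \ref{fourier}. For the converse, we first normalize $S$ by means of the two scalar multiplications (section \ref{balance}). We then find a normal bundle $U$ of vector groups in $H$, and define $K=H/U$ and $E=\fu^*$ (section \ref{bundle}). Finally, we show that $G\sim K\ltimes E$, and deduce that the extension $H\to K$ splits (sections \ref{null} and \ref{proof}). The passage from $H$ to $K\ltimes E$ is a classical form of Mackey's little group method \cite{Mky}.

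\subsection{The Fourier transform of a Lie groupoid}\label{fourier}

The following is the groupoid version of the Legendre map $T^*E\simeq T^*E^*$ of Tulczyjew and Mackenzie--Xu \cite{MX}. We make no claim of novelty for it.

\begin{proposition}\label{leg}
If $H$ is a Fourier transform of $G$, there is a symplectic equivalence between $T^*G$ and $T^*H$.
\end{proposition}

If $M$ is an equivalence bibundle between two Lie groupoids, then $T^*M$ is a symplectic equivalence between their cotangent groupoids. See Thm.\ 3.9 and section 3.5 of \cite{L1}, where connectivity is used only to pass to Poisson manifolds, and cf.\ \cite{dHO}. We may therefore assume $G=K\ltimes E$ and $H=E^*\rtimes K$.

The fiber product $C=G\times_KH$ is a Lie subgroupoid of $G\times H$, on which the function $f((k,e),(k,u))=\langle u,e\rangle$ is additive. Let $\Lambda\subset T^*G\times T^*H$ consist of the covectors at points of $C$ that restrict to $df$ on $TC$. The operations of a cotangent groupoid satisfy $(\zeta\zeta')(vv')=\zeta(v)+\zeta'(v')$ and $\zeta^{-1}(v^{-1})=-\zeta(v)$, so $\Lambda$ is a subgroupoid. In local coordinates, $\Lambda$ is the graph of the anti-symplectic diffeomorphism $(k,e;p,u)\mapsto(k,u;-p,e)$. This map is therefore a groupoid isomorphism, and we compose it with multiplication by $-1$.
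\enp

\subsection{The isotropy groups of a cotangent groupoid}

We collect some standard properties of $T^*G$; see \cite{CDW,Mac}. Let $\alpha\in A^*_x(G)$, let $\eta$ be its restriction to $\g_x$, and let $L_\alpha$ be the isotropy group of $T^*G$ at $\alpha$. Lie algebras are denoted by the corresponding German letters.

\begin{itemize}
\item[(T1)] The projection $T^*G\to G$, the zero section $g\mapsto 0_g$, and multiplication $\kappa_\lm$ by any $\lm\in\R$ are groupoid morphisms. The form $\theta_G$ is multiplicative, and $\kappa_\lm^*\theta_G=\lm\theta_G$.

\item[(T2)] An arrow $g$ of $G$ lifts to an arrow $\alpha\to\alpha'$ iff $\Ad_g^*\eta=\eta'$. With $G_{x,\eta}$ the stabilizer of $\eta$, there is an exact sequence
\[
1\to\nu_x^*\to L_\alpha\to G_{x,\eta}\to1 .
\]
For $\alpha=0$ the zero section splits it, so that $L_\alpha=G_x\ltimes\nu_x^*$. We regard $\eta$ as a functional on $\fl_\alpha$ as well. As such it is the restriction of $\theta_G$.

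\item[(T3)] The pairing $\om_G(X,v)$, for $X\in\fl_\alpha$ and $v\in T_\alpha A^*(G)$, identifies $\fl_\alpha$ with the conormal space to the orbit of $\alpha$, equivariantly under $L_\alpha$. Up to signs, $\nu_x^*$ then consists of the conormal covectors pulled back from $G_0$, and the map $\fl_\alpha\to\g_x$ restricts a covector to the fiber $A_x^*(G)$. For $\alpha=0$, the subalgebra $\g_x\subset\fl_\alpha$ is the annihilator of $T_xG_0$.
\end{itemize}

A circle in a Lie group $L$ is a smooth homomorphism $\R/\mathbb{Z}\to L$. A functional on $\fl$ kills the circle when it vanishes on its generator. We will often use two standard facts. An extension of a compact Lie group by a vector group splits, and any two splittings are conjugate under the vector group. Also, the quotient map by a closed normal vector subgroup is a homotopy equivalence.

Tightness enters through the following lemma.

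\begin{lemma}\label{torus}
Let $V$ and $W$ be closed normal vector subgroups of a Lie group $L$, and suppose that the representation $\fv$ of $L/V$ is tight. Then $W\subset TV$ for some torus $T$ that is central in $L^\circ$. In particular:
\begin{enumerate}
\item $\dim W\leq\dim V$;
\item a functional on $\fl$ that vanishes on $\fv$ and kills all circles vanishes on $\fw$.
\end{enumerate}
\end{lemma}

For $w\in W$ the operator $\Ad_w-1$ maps $\fl$ into $\fw$ and vanishes on $\fw$. Hence $(\Ad_w-1)(\Ad_{w'}-1)=0$ on $\fv$ for all $w,w'\in W$. This identity persists on the closure $C$ of the image of $W$ in $L/V$, which is connected, abelian, and normal. By differentiation and tightness, $C$ is a torus.

Being compact and unipotent on $\fv$, the torus $C$ acts trivially there. Being normal, it is central in $(L/V)^\circ$. A lift $T\subset L$ of $C$ thus acts trivially on $\fv$ and on $\fl/\fv$, hence on $\fl$. We have $\fw\subset\ft\oplus\fv$. The first consequence follows because $\fw\cap\ft=0$, and the second because $\ft$ is spanned by generators of circles.
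\enp

\begin{lemma}\label{curve}
Let $x_\lm$ be a smooth curve in the base of a Lie groupoid. Suppose that it is everywhere tangent to the orbits, and that the dimension of the isotropy group is constant along it. Then near each $\lm_0$ there is a smooth curve of arrows $x_{\lm_0}\to x_\lm$. In particular, the curve lies in one orbit.
\end{lemma}

The anchor has constant rank along the curve, so the velocity lifts smoothly to the Lie algebroid. The resulting algebroid path integrates to a path in an s-fiber \cite{CF}.
\enp

\subsection{Balanced equivalences}\label{balance}

Let $S$ be a symplectic equivalence between $T^*G$ and $T^*H$. A point $z\in S$ determines $x=x(z)\in G_0$ and $y=y(z)\in H_0$, as well as the restrictions $\eta_z\in\g_x^*$ and $\xi_z\in\h_y^*$ of $J_L(z)$ and $J_R(z)$. The equation $\gamma z=z\gamma'$ identifies the isotropy groups at $J_L(z)$ and $J_R(z)$, and we call this group $L_z$. For $X\in\fl_z$ and $w\in T_zS$ one has
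\begin{equation}\label{pair}
\om_G(X,TJ_L\,w)=\om_H(X,TJ_R\,w),
\end{equation}
since both sides equal $\om_S(X_S,w)$, where $X_S$ is the infinitesimal action of $X$ at $z$.

We call $S$ \emph{balanced} when $\eta_z-\xi_z$ kills all circles in $L_z$, for every $z\in S$.

\begin{proposition}\label{bal}
If there is a symplectic equivalence between $T^*G$ and $T^*H$, then there is a balanced one.
\end{proposition}

A circle $c$ in $L_z$ gives a loop $c_G$ in $T^*G$ and a loop $c_H$ in $T^*H$. By (T2), the value of $\eta_z-\xi_z$ on its generator is the difference of periods
\[
D(c)=\int_{c_G}\theta_G-\int_{c_H}\theta_H .
\]
Periods are invariant under conjugation by arrows. Hence $D$ may be regarded as a function of $c_G$ alone, or of $c_H$ alone.

This function is constant along smooth families $(z_\lm,c_\lm)$. Indeed, the pullback of $\om_S$ under the map
\[
(\lm,u)\mapsto c_{G,\lm}(u)\,z_\lm=z_\lm\, c_{H,\lm}(u)
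\]
equals both $c_G^*\om_G$ and $c_H^*\om_H$, and Stokes' theorem applies. Since $J_L$ and $J_R$ have local sections, it follows that $D$ does not change when $\kappa_\lm$, $\lm>0$, is applied to $c_G$ or to $c_H$.

Now let $S'$ be the composite of the five equivalences
\[
T^*G\xrightarrow{\ S\ }T^*H\xrightarrow{\ \kappa_{1/2}\ }T^*H
\xrightarrow{\ S^{-1}\ }T^*G\xrightarrow{\ \kappa_2\ }T^*G\xrightarrow{\ S\ }T^*H .
\]
The middle three combine to the inverse bibundle of $S$, with both actions precomposed with $\kappa_{1/2}$. This is a symplectic equivalence once its 2-form is doubled. Hence $S'$ is a symplectic equivalence.

Start with a circle in $T^*G$ of period $p$. The number $D$ is the same at each stage, so the successive periods are
\[
p-D,\qquad \tfrac12(p-D),\qquad\tfrac12(p+D),\qquad p+D,\qquad p .
\]
Thus $S'$ is balanced.
\enp

\subsection{Construction of the vector bundle}\label{bundle}

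From now until the end of section \ref{proof}, $G$ is tight and $S$ is balanced. Put $d=\frac12(\delta(G)-\delta(H))$. Let $V_z\simeq\nu_x^*$ be the kernel of $L_z\to G_x$, and let $r_z$ be the codimension of the image. Thus $r_z=0$ iff $\eta_z$ is a character of $\g_x$, that is, iff it vanishes on $[\g_x,\g_x]$. From (T2) one has
\begin{equation}\label{index}
2\dim V_z-\dim L_z=\delta(G)+r_z .
\end{equation}
When $r_z=0$, Lemma \ref{torus} applies to $L_z$ with $V=V_z$.

For $y\in H_0$ choose $z$ with $J_R(z)=0_y$, so that $L_z=H_y\ltimes\nu_y^*$. Define
\[
U_y=H_y\cap V_z,\qquad N=\{y\in H_0\mid r_z=0\}.
\]
These do not depend on the choice of $z$. The set $N$ is $H$-invariant, and the family $U$ is invariant under conjugation by $H$.

\begin{lemma}\label{quot}
The set $N$ is open. For $y\in N$, the group $U_y$ is a vector group of dimension $d$, and $H_y/U_y\simeq L_z/V_z$. The quotient $K=H|_N/U$ is a Lie groupoid, and the Lie algebras $\fu_y$ form a vector bundle over $N$ on which $K$ acts linearly.
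\end{lemma}

With $z$ as above,
\[
\dim L_z=2\dim\h_y+\delta(H)=2\dim\g_x+\delta(G)-r_z .
\]
The image of $H_y$ in $G_x$ has dimension at most $\dim\g_x-r_z$. Hence
\begin{equation}\label{dimU}
\dim U_y\geq d+\tfrac12r_z .
\end{equation}

Let $r_z=0$. By Lemma \ref{torus}, $\nu_y^*\subset TV_z$ for a torus $T$ central in $L_z^\circ$. This torus is conjugate under $\nu_y^*$ to a subgroup of $H_y$, so it lies in $H_y$. Therefore $H_y\to L_z/V_z$ is surjective, and $\dim U_y=d$. This map is also a homotopy equivalence, so that its kernel $U_y$ is connected. As a closed connected subgroup of $V_z$, it is a vector group.

Let $\sigma:O\to S$ be a section of $J_R$ over an open subset $O$ of the zero section $H_0$. The equation $\sigma(t(h))\,0_h=\gamma\,\sigma(s(h))$ defines an arrow $\gamma$ of $T^*G$. Projecting it to $G$, we obtain a smooth morphism $\psi:H|_O\to G$, whose kernel on $H_y$ is $U_y$. Thus $\fu_y$ is the joint kernel of two vector bundle maps on $A(H)|_O$, namely the anchor and the derivative of $\psi$. Its dimension is therefore upper semicontinuous. By (\ref{dimU}) one has $N=\{y\mid\dim\fu_y\leq d\}$, which is open, and over $N$ the $\fu_y$ form a subbundle.

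For $O\subset N$, the map $(t,s,\psi)$ on $H|_O$ has constant rank, and its fibers are the cosets of $U$, which are connected. By the rank theorem, the space of cosets is a Hausdorff manifold for which the quotient map is a submersion. Any two points of $N$ lie in a common $O$, so this holds for all of $H|_N$. The groupoid operations descend to $K$. So does the adjoint action on $\fu$, because $U$ is abelian.
\enp

Define
\[
E=\fu^*,\qquad \Gm=K\ltimes E,
\]
so that $\delta(\Gm)=\delta(H)+2d=\delta(G)$. By (T2), restriction of covectors to $\fu$ extends to a morphism $F:T^*(H|_N)\to\Gm$, which is a surjective submersion on each s-fiber.

For $z\in S$ with $y(z)\in N$, write $e=e(z)\in E_y$ for the restriction of $\xi_z$ to $\fu_y$. Let $H_e\subset H_y$ be the stabilizer of $e$, so that $\Gm_e=H_e/U_y$. Let $W_z$ be the kernel of $F:L_z\to\Gm_e$, and let $r'_z$ be the codimension of the image.

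\begin{lemma}\label{compare}
Let $y(z)\in N$ and $e=e(z)$.
\begin{enumerate}
\item $W_z$ is a vector group. Under (T3), $\fw_z$ is the pullback of the conormal space $\nu_e^*$ of $\Gm$ at $e$, equivariantly under $L_z$.
\item One has $r'_z=0$ iff $\xi_z$ restricts to a character of $\h_e$.
\item If $r_z=0$, then $r'_z=0$. If $r'_z=0$ and $\Gm$ is tight at $e$, then $r_z=0$. In both cases $\dim V_z=\dim W_z$ and $\dim G_x=\dim\Gm_e$.
\end{enumerate}
\end{lemma}

The algebra $\fw_z$ consists of the elements of $\fl_z$ that project into $\fu_y$. By (T3), these are the conormal covectors at $J_R(z)$ that are pulled back from $E$. They make up $\nu_e^*$, because the orbit of $J_R(z)$ maps submersively onto that of $e$. As $F$ is a morphism, $L_z$ acts on $\fw_z$ through $\Gm_e$, so $\fw_z$ is abelian.

Since $\fu_y$ is an abelian ideal, $\exp u\in U_y$ sends $\xi_z$ to $\xi_z-e([u,\cdot\,])$. The stabilizer of $\xi_z$ in $U_y$ is thus a linear subspace. The group $W_z$ is an extension of this subspace by $\nu_y^*$, so it is connected and simply connected. This proves the first claim.

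The functionals $e([u,\cdot\,])$, $u\in\fu_y$, form the annihilator of $\h_e$. Hence $X\in\h_e$ can be corrected by an element of $\fu_y$ so as to stabilize $\xi_z$ iff $\xi_z([X,\h_e])=0$. This proves the second claim.

As in (\ref{index}), the first claim gives $2\dim W_z-\dim L_z=\delta(\Gm)+r'_z$. Therefore
\[
2(\dim V_z-\dim W_z)=r_z-r'_z .
\]
If $r_z=0$, the left-hand side is nonnegative by Lemma \ref{torus}, so that both sides vanish. The other case is symmetric.
\enp

So far $N$ might even be empty. The next result is the reason why no assumption on $H$ is needed.

\begin{proposition}\label{all}
One has $N=H_0$.
\end{proposition}

We first show:
\begin{equation}\label{char}
\mbox{if $y=y(z)\in N$ and $\xi_z$ is a character of $\h_y$, then $r_z=0$.}
\end{equation}
Choose $z'$ with $J_R(z')=0_y$. The group $K_y=H_y/U_y$ is isomorphic to both $L_{z'}/V_{z'}$ and $L_{z'}/W_{z'}$. Lemmas \ref{torus} and \ref{compare} give $\ft\oplus\fw_{z'}=\ft\oplus\fv_{z'}$ with $\ft$ central, so $\fw_{z'}\simeq\fv_{z'}$ as representations of $K_y^\circ$. Hence $\Gm$ is tight at $0_y$, where its normal representation is $E_y\oplus\nu_y$.

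The point $e=e(z)$ is fixed by $K_y^\circ$, and $\nu_e$ is an extension of $\nu_y$ by $E_y$. If $\fa\cdot(\fa\cdot\nu_e)=0$, then the same holds for $E_y\oplus\nu_y$. Thus $\Gm$ is tight at $e$ as well, and (\ref{char}) follows from parts 2 and 3 of Lemma \ref{compare}.

Now put $m(y)=\dim\h_y+\dim\nu_y$. This function is $H$-invariant, bounded, and upper semicontinuous. By (T2) one has $\dim L_z\leq m(y(z))$, with equality iff $\xi_z$ is a character of $\h_{y(z)}$.

Suppose $N\neq H_0$. Let $m$ attain its maximum $m_0$ over $H_0\setminus N$ at $y_1$. Choose $z_1$ with $J_R(z_1)=0_{y_1}$, and put $\alpha=J_L(z_1)$ and $r=r_{z_1}>0$. For $\lm\in[0,1]$ choose $z_\lm$ with $J_L(z_\lm)=\lm\alpha$, and put $y_\lm=y(z_\lm)$. The orbit of $y_\lm$ does not depend on this choice, and locally in $\lm$ the choice can be made smoothly. For $\lm>0$ one has $r_{z_\lm}=r$ and $\dim L_{z_\lm}=m_0$, whereas $\dim L_{z_0}=m_0+r$.

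We claim that
\[
\{\lm\mid y_\lm\in N\}=\{\lm\mid m(y_\lm)>m_0\}.
\]
The inclusion $\supseteq$ holds by the choice of $m_0$. Conversely, let $y_\lm\in N$ and $m(y_\lm)\leq m_0$. Then $\lm>0$ and $\xi_{z_\lm}$ is a character, so (\ref{char}) gives $r=0$, which is false. This proves the claim.

The left-hand set is open. The right-hand set is closed, since $m$ is upper semicontinuous and integer-valued. It contains $0$ but not $1$, which contradicts the connectedness of $[0,1]$.
\enp

\subsection{Null points}\label{null}

Let $S_0=J_L^{-1}(G_0)$ be the inverse image of the zero section. This is a $T^*H$-invariant submanifold of $S$, and $x:S_0\to G_0$ is a surjective submersion. For $z\in S_0$ one has $L_z=G_x\ltimes V_z$ and $r_z=0$.

\begin{lemma}\label{etale}
The map $e:S_0\to E$ is a submersion with $\Gm$-invariant image. For $z\in S_0$ the homomorphism $G_x\subset L_z\to\Gm_{e(z)}$ is an isomorphism onto an open subgroup, and $\Gm$ is tight at $e(z)$.
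\end{lemma}

By Lemma \ref{torus}, $\fw_z\subset\ft\oplus\fv_z$, where the central torus $T$ lies in $G_x$. Hence $\fw_z\cap\g_x=\fw_z\cap\ft=0$. Since $\dim\fw_z=\dim\fv_z$, it follows that
\[
\fl_z=\g_x\oplus\fw_z .
\]
So $G_x\to L_z/W_z$ is both a local isomorphism and a homotopy equivalence, and therefore an isomorphism. The group $L_z/W_z$ is open in $\Gm_{e(z)}$, because $r'_z=0$. Moreover, $\fw_z\simeq\fl_z/\g_x\simeq\fv_z$ as representations of $G_x$, which proves tightness.

As $S_0$ is invariant, so is its image, and the image of $T_zS_0$ contains the tangent space to the orbit of $e(z)$. A covector annihilating the image of $T_zS_0$ is therefore an element $X\in\fw_z$. By (\ref{pair}) it annihilates $TJ_L(T_zS_0)=T_xG_0$. By (T3) it lies in $\g_x$, so $X=0$.
\enp

Call $z\in S$ \emph{null} when $r_z=0$ and $\eta_z$ kills all circles in $L_z$. Since $S$ is balanced, $\eta_z$ may be replaced by $\xi_z$ in this condition. All points of $S_0$ are null. By Proposition \ref{all}, so are all points with $J_R(z)\in H_0$.

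\begin{lemma}\label{slide}
If $z$ is null, there is $z_0\in S_0$ with $e(z_0)=e(z)$. If in addition $L_z\to\Gm_{e(z)}$ is surjective, then $z_0$ can be chosen so that $G_{x(z_0)}\to\Gm_{e(z_0)}$ is an isomorphism.
\end{lemma}

Put $\alpha=J_L(z)$. For $\lm\in[0,1]$ choose $z_\lm$ with $J_L(z_\lm)=\lm\alpha$, smoothly near any given $\lm$, and put $e_\lm=e(z_\lm)$. Each $r_{z_\lm}$ vanishes. Every circle in $G_x$ lifts to $L_z$, so $\eta_z$ kills all circles in $G_x$.

By (T3), the velocity of the curve $\lm\alpha$ pairs with $\fl_{z_\lm}$ as $\pm\eta_z$. This functional vanishes on $\fv_{z_\lm}$ and kills all circles. By Lemma \ref{torus} it vanishes on $\fw_{z_\lm}$. By (\ref{pair}) and Lemma \ref{compare}, the curve $e_\lm$ is tangent to the orbits of $\Gm$, and $\dim\Gm_{e_\lm}=\dim G_x$ is constant. By Lemma \ref{curve}, the orbit of $e_\lm$ is locally constant, hence constant. Acting on $z_0$ with $T^*H$, we obtain $e(z_0)=e(z)$.

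Next, consider the homomorphisms
\[
L_\alpha\xrightarrow{\ \kappa_\lm\ }L_{\lm\alpha}=L_{z_\lm}\longrightarrow\Gm_{e_\lm}.
\]
Whether the image meets every component of $\Gm_{e_\lm}$ does not depend on the choice of $z_\lm$. It is locally independent of $\lm$ as well, since conjugation by the arrows of Lemma \ref{curve} gives a continuous family of homomorphisms into a fixed group. If the property holds for $\lm=1$, it thus holds for $\lm=0$. Since $\kappa_0(L_\alpha)\subset G_x$, Lemma \ref{etale} completes the proof.
\enp

\begin{lemma}\label{linear}
The groupoid $\Gm$ is tight. A point $z\in S$ with $e(z)=e$ is null iff $\xi_z$ restricts to a character of $\h_e$ that kills all circles in $H_e$.
\end{lemma}

By Lemmas \ref{etale} and \ref{slide}, the set $e(S_0)$ is open, contains the zero section of $E$, and consists of points where $\Gm$ is tight. Multiplication by positive scalars acts on $\Gm$ by automorphisms, so $\Gm$ is tight everywhere.

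By Lemma \ref{compare}, it follows that $r_z=0$ iff $\xi_z$ is a character of $\h_e$. Assume this. Circles in $L_z$ project to circles in $H_e$. Conversely, given a circle in $H_e$, its image in $\Gm_e$ lifts to a circle in $L_z$. The projection of this lift to $H_e$ is conjugate to the given circle under $U_y$. A character of $\h_e$ is invariant under such conjugations, and the claim follows.
\enp

\subsection{Proof of Theorem \ref{cot}}\label{proof}

In view of Propositions \ref{leg} and \ref{bal}, it remains to show, in the above setting, that $H$ is a Fourier transform of $G$.

Let $G'$ be the pullback of $G$ along $x:S_0\to G_0$, so that $G'\sim G$. Its arrows are the triples $(z',g,z)$ with $g:x(z)\to x(z')$. The equation $0_g\,z=z'\gamma$ defines a morphism $G'\to T^*H$, $(z',g,z)\mapsto\gamma$. Composing it with $F$, and with the projection to $H$, we obtain morphisms
\[
\varphi:G'\to\Gm,\qquad f:G'\to H,
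\]
which induce the same morphism to $K$. On objects, $\varphi$ is the submersion $e:S_0\to E$.

\medskip
\emph{Step 1: every $e\in E$ equals $e(z_0)$ for some $z_0\in S_0$ at which $\varphi$ is an isomorphism of isotropy groups.}

First let $e=0_y$. A point $z$ with $J_R(z)=0_y$ is null, and $L_z\to K_y$ is surjective. Lemma \ref{slide} provides $z_0$. The isomorphism $G_{x(z_0)}\to K_y$ factors through $H_y$. It therefore gives a splitting $H_y=K_y\ltimes U_y$.

For general $e\in E_y$, let $\xi\in\h_y^*$ equal $e$ on $\fu_y$ and $0$ on $\mathfrak{k}_y$. Choose $z$ with $y(z)=y$ and $\xi_z=\xi$. The subgroup $\Gm_e\subset K_y$ fixes $\xi$, so $L_z\to\Gm_e$ is surjective. By Lemma \ref{compare}, $\xi$ is then a character of $\h_e$. Every circle in $H_e=\Gm_e\ltimes U_y$ is conjugate under $U_y$ to a circle in $\Gm_e$, and so is killed by $\xi$. Thus $z$ is null by Lemma \ref{linear}, and Lemma \ref{slide} applies again.

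\medskip
\emph{Step 2: $\varphi$ is injective on orbits.}

Let $z,z'\in S_0$ have images in the same orbit of $\Gm$. Acting on $z'$ with $T^*H$, which does not change $x(z')$, we may assume that $e(z)=e(z')=e\in E_y$. Consider the segment
\[
\beta_\lm=(1-\lm)J_R(z)+\lm J_R(z')\in A_y^*(H),\qquad \lm\in[0,1],
\]
and choose $z_\lm$ with $J_R(z_\lm)=\beta_\lm$, smoothly near any given $\lm$. One has $e(z_\lm)=e$. The condition in Lemma \ref{linear} is linear, so all $z_\lm$ are null.

The velocity of $\beta_\lm$ pairs with $\fl_{z_\lm}$ as $\pm(\xi_{z'}-\xi_z)$. This functional vanishes on $\fw_{z_\lm}$, since $\xi_z$ and $\xi_{z'}$ agree on $\fu_y$. It kills all circles, by Lemma \ref{linear}. As $\Gm$ is tight and $r'_{z_\lm}=0$, Lemma \ref{torus} applies with the roles of $V$ and $W$ interchanged, and the functional vanishes on $\fv_{z_\lm}$.

By (\ref{pair}), the curve $x(z_\lm)$ is tangent to the orbits of $G$. Its isotropy groups have the constant dimension $\dim\Gm_e$. By Lemma \ref{curve}, $x(z)$ and $x(z')$ lie in one orbit of $G$, so that $z$ and $z'$ lie in one orbit of $G'$.

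\medskip
\emph{Step 3: conclusion.}

By Steps 1 and 2, $\varphi$ is fully faithful, and $e:S_0\to E$ is a surjective submersion. The induced morphism from $G'$ to the pullback of $\Gm$ along $e$ is thus bijective, and it is the identity on objects. It is an immersion, because the kernel of its Lie algebroid map lies in the isotropy algebras, where it vanishes by Lemma \ref{etale}. A bijective immersion is a diffeomorphism. Hence $G\sim G'\sim\Gm=K\ltimes E$.

Let $Z\subset S_0$ be the inverse image of the zero section of $E$, so that $y:Z\to H_0$ is a surjective submersion. Let $K'$, $H'$, and $E'$ be the pullbacks of $K$, $H$, and $E$ to $Z$. Then $\varphi$ identifies $G'|_Z$ with $K'$, and under this identification $f$ defines a morphism $K'\to H'$ that splits the projection $H'\to K'$. The exponential map identifies the kernel of this projection with $E'^*$. Therefore
\[
H\sim H'\simeq E'^*\rtimes K' .
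\]
Finally, $K'\ltimes E'$ is the pullback of $\Gm$ along $E'\to E$, so that $G\sim K'\ltimes E'$.
\enp

\section{Consequences, and the role of tightness}
\subsection{The exact converse and the passage to $C^*$-algebras}

\begin{corollary}\label{conv}
Let $G$ and $H$ be s-connected and s-simply connected Lie groupoids. Assume one of the following:
\begin{enumerate}
\item $G$ and $H$ are tight (for example, both are proper, or both are foliation groupoids);
\item $G$ is tight and $\delta(H)\geq\delta(G)$;
\item $G$ is proper and has a compact orbit space.
\end{enumerate}
Then $A^*(G)\sim A^*(H)$ if and only if $G\sim H$.
\end{corollary}

Let $A^*(G)\sim A^*(H)$, and take $K$ and $E$ from Theorem \ref{main}. We must show that $E=0$. In the second case this follows from (\ref{rank}). The first case reduces to the second, after interchanging $G$ and $H$ if necessary.

In the third case $K\ltimes E$ is proper, and so is its restriction $K$ to the zero section. By averaging, $E$ has a $K$-invariant metric. The norm is a continuous function on the compact orbit space of $K\ltimes E$. It is therefore bounded, which forces $E=0$.
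\enp

\begin{corollary}\label{quant}
Let $G$ and $H$ be s-connected and s-simply connected Lie groupoids, and let $G$ be tight. If $A^*(G)$ and $A^*(H)$ are Morita equivalent Poisson manifolds, then $C^*(G)$ and $C^*(H)$ are strongly Morita equivalent.
\end{corollary}

We use the following theorem \cite{I1,I2}. Let $\Sigma$ be a second countable locally compact Hausdorff groupoid, and let $\mathcal A$ be a closed normal bundle of abelian subgroups, both with Haar systems. Then $C^*(\Sigma)$ is isomorphic to the $C^*$-algebra of the action groupoid of $\Sigma/\mathcal A$ on the dual bundle $\hat{\mathcal A}$, twisted by a pushout of the extension $\Sigma\to\Sigma/\mathcal A$.

For a split extension the twist is trivial. Hence $C^*(E^*\rtimes K)\simeq C^*(K\ltimes E)$. The claim now follows from Theorem \ref{main} and the Muhly--Renault--Williams theorem \cite{MRW}.
\enp

\subsection{Tangent groupoids}

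One might hope that for arbitrary groupoids $A^*(G)\sim A^*(H)$ holds iff $G$ and $H$ are joined by a chain of Fourier transforms, taken in either direction. This is not so.

\begin{proposition}\label{exotic}
There are uncountably many s-connected and s-simply connected Lie groupoids, each tight on the complement of a hypersurface, whose Poisson manifolds are all isomorphic, and no two of which are joined by a chain of Fourier transforms.
\end{proposition}

Let $M$ be a connected and simply connected manifold of dimension $n>0$. Let $\mathbb TM\rightrightarrows M\times\R$ be its tangent groupoid \cite{Con}, which is the pair groupoid of $M$ over each $\hbar\neq0$ and the bundle of groups $TM$ over $\hbar=0$. It is s-connected and s-simply connected. Its Poisson manifold is $T^*M\times\R$, with $\hbar$ times the canonical bracket.

The isotropy is trivial for $\hbar\neq0$. At $(m,0)$ it is $T_mM$, acting on the normal space $T_mM\oplus\R$ by $v:(w,\hbar)\mapsto(w+\hbar v,\hbar)$, up to a sign convention. This representation is indecomposable. The points with nontrivial isotropy form the submanifold $M\times\{0\}$, and each of them is an orbit. Hence $\mathbb TM\sim\mathbb TM'$ implies that $M$ and $M'$ are diffeomorphic.

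If $\mathbb TM\sim E^*\rtimes K$, then $E=0$, since some isotropy groups are trivial. Suppose next that $\mathbb TM\sim K\ltimes E$ with $E\neq0$. A point $(m,0)$ corresponds to some $e\in E_y$. The isotropy group at $0_y$ contains that at $e$, so $0_y$ also corresponds to a point of $M\times\{0\}$. The normal representation $E_y\oplus\nu_y$ at $0_y$ is then indecomposable, so that $\nu_y=0$ and the $K$-orbit of $y$ is open.

Over this orbit, $K\ltimes E$ is Morita equivalent to $K_y\ltimes E_y$, which is the above linear action of $\R^n$ on $\R^n\oplus\R$. Its points with nontrivial isotropy form a copy of $\R^n$. The $K$-orbits thus partition $M$ into open sets diffeomorphic to $\R^n$. Since $M$ is connected, it is diffeomorphic to $\R^n$. For all other $M$, therefore, every groupoid joined to $\mathbb TM$ by a chain of Fourier transforms is Morita equivalent to $\mathbb TM$.

There are uncountably many pairwise nondiffeomorphic smooth manifolds $M$ homeomorphic to $\R^4$ \cite{Tau}. By Cor.\ 2 of Knapp \cite{Kna}, for each of them $T^*M$ is symplectomorphic to the standard $\R^8$. Their tangent groupoids have the required properties.
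\enp

Thus tightness cannot be omitted from Theorem \ref{main}. We do not claim that it is necessary for each individual $G$, and we have not decided whether Corollary \ref{quant} holds without it.

We close with a restatement in the language of \cite{CS}. The cotangent groupoid presents the shifted cotangent bundle of the stack of $G$. Theorem \ref{cot} says that, for tight $G$, every other stack with the same shifted cotangent bundle is obtained by writing the given stack as a vector bundle, and replacing the fibers by the classifying stacks of their duals.

\end{document}
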